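\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{An Exact Fermi Function Expansion for the Ground State Equation of State of Unitary Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of Fermi functions matched to virial coefficients have been proposed as an equation of state for the unitary Fermi gas and as a route to the Bertsch parameter $\xi$. We construct a version of this method that provably converges. The thermal trace is replaced by the imaginary time amplitude of a paired state, whose logarithm has a cluster expansion in the fugacity. First, we show that this logarithm is \emph{exactly} a sum of Fermi functions with positive weights. Its first $2M$ cluster coefficients fix an $M$ term sum, which gives a lower bound on the ground state pressure and yields $\xi$ as $M\to\infty$. The error bound is uniform in the lattice cutoff, and there are no fitting parameters. Second, we determine what the original thermal series can represent. With fixed coefficients it cannot cross the superfluid transition, whereas with coefficients that depend on the order it approximates the pressure uniformly at all temperatures. Its four term estimate $\xi=0.35$ does not survive at fifth order.
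\end{abstract}

\maketitle

\section{I. Introduction}

A two-component Fermi gas with zero range attraction and infinite scattering length has no interaction scale. Its thermodynamics is therefore universal~\cite{ho}, and the same equation of state applies to resonant atomic gases and, approximately, to dilute neutron matter. At zero temperature this equation of state reduces to one number, the Bertsch parameter $\xi$, which is the ground state energy in units of that of the ideal gas.

Cold atom experiments have measured the pressure over a wide range of temperatures~\cite{ens,mit}. They find $\xi=0.376(4)$ and a superfluid transition near $\beta\mu=2.5$~\cite{mit}, where $\mu$ is the chemical potential and $\beta=1/T$. We use units $\hbar=k_B=2m=1$.

The most precise theory is numerical. Diagrammatic Monte Carlo describes the normal phase~\cite{rossi}, and projection from a BCS state gives $\xi=0.372(5)$~\cite{carlson}. Analytical estimates of $\xi$ extrapolate series in the scattering length~\cite{baker,well} or in the dimension~\cite{ns}, and none of these extrapolations is known to converge. On the rigorous side, Goto has recently proved stability and the existence of the ground state energy density~\cite{goto}.

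At high temperature, few-body physics fixes the pressure through the virial expansion in the fugacity $z=e^{\beta\mu}$,
\begin{equation}
\mathcal P\equiv\frac{\beta\lambda^3P(T,\mu)}{2}=\sum_{n\ge1}b_nz^n ,
\end{equation}
where $\lambda$ is the thermal wavelength. The coefficients are known through $b_5$~\cite{liu,hou}, and Pad\'e resummation follows the measured density up to $\beta\mu\approx0.6$~\cite{hou2}. Following related phenomenological work~\cite{bhaduri}, De Silva~\cite{desilva} proposed
\begin{equation}\label{ds}
\mathcal P=\sum_{k\ge0}A_k f_{5/2-k}(z),
\end{equation}
where $f_\nu(z)=-\mathrm{Li}_\nu(-z)$ is the Fermi function. Matching four terms to $b_1,\dots,b_4$ and identifying $A_0=\xi^{-3/2}$ gave $\xi=0.35$. This suggests that a Fermi function expansion can carry few-body information all the way to the ground state. The obstacle is the phase transition, which separates the virial regime from zero temperature.

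In this paper, we remove that obstacle by changing the boundary condition in imaginary time. The resulting cluster series has no singularity at any positive fugacity. It is exactly a positive sum of Fermi functions, and it determines $\xi$ with a proven error bound. In section II, we derive this representation and relate it to the ground state pressure. In section III, we truncate it, obtain a convergent formula for $\xi$, and compare with Eq.~(\ref{ds}). Section IV discusses the scope of the results.

\section{II. Formalism and the Equation of State}

We use the standard lattice regularization~\cite{wc}, with spacing $\ell$ in a periodic cube of volume $V=L^3$ and with $L/\ell$ odd,
\begin{equation}
H=\sum_{k\sigma}k^2a^\dagger_{k\sigma}a_{k\sigma}-U\sum_r n_{r\uparrow}n_{r\downarrow}.
\end{equation}
Here $U=g/\ell^3$, and unitarity is the condition
\begin{equation}
\frac1g=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2k^2}.
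\end{equation}
The lowest eigenvalue of $H-\mu N$ is $-VP(0,\mu)$, and the ideal gas has $P_F(\mu)=2\mu^{5/2}/15\pi^2$. As in lattice calculations generally, $\xi$ is defined by
\begin{equation}\label{xi}
P(0,\mu)/P_F(\mu)\to\xi^{-3/2}
\end{equation}
as $\ell\sqrt\mu\to0$ and $L\sqrt\mu\to\infty$. The existence of this universal limit is our only assumption about the ground state, and none of the inequalities below uses it.

We now choose units in which $\beta=1$ and introduce the paired state
\begin{equation}
|\phi\rangle=\prod_k(1+\phi_ka^\dagger_{k\uparrow}a^\dagger_{-k\downarrow})|0\rangle,\quad \phi_k=\frac1{1+k^2}.
\end{equation}
In place of the partition function we take
\begin{equation}
\Xi(y)=\langle\phi|e^{-(H-\mu N)}|\phi\rangle=1+\sum_{n\ge1}\Xi_ny^n,
\end{equation}
where $y=z^2$ is the pair fugacity and $\Xi_n$ is an amplitude for $n$ pairs. The analogue of the virial expansion is
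\begin{equation}\label{cluster}
F(y)=\frac1V\ln\Xi(y)=\sum_{n\ge1}c_ny^n .
\end{equation}
Thus $c_1=\Xi_1/V$, $c_2=(\Xi_2-\Xi_1^2/2)/V$, and in general $c_n$ involves at most $n$ pairs.

Following Lieb~\cite{lieb}, we write a two-component state as an operator $W$ on the Fock space of one component, with inner product $\Tr(W^\dagger W')$. If $K$ is the kinetic energy of that component, then
\begin{equation}
HW=KW+WK-U\sum_r n_rWn_r .
\end{equation}
For a one-particle matrix $A$, let $\Gamma(A)$ act as $A$ on every particle. Then $\Gamma(A)\Gamma(B)=\Gamma(AB)$ and $\Tr\,\Gamma(A)=\det(1+A)$. Up to an irrelevant sign in each number sector, $|\phi\rangle$ is $\Gamma(\phi)$. The anticommutation relations give
\begin{align}
\Gamma(A+|f\rangle\langle h|)&=\Gamma(A)+a^\dagger(f)\Gamma(A)a(h),\label{id1}\\
a_r\Gamma(A)a_r^\dagger&=A_{rr}\Gamma(A)-a^\dagger(Ar)\Gamma(A)a(A^\dagger r),\label{id2}
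\end{align}
where $Ar$ stands for $A|r\rangle$.

Our first task is to locate the zeros of $\Xi$. Call a matrix $A$ accretive if $A+A^\dagger>0$, and call $W$ stable if
\[
p(A)=\Tr[W\Gamma(A)]\ne0
\]
for every accretive $A$. The state $\Gamma(y_1\phi)$ is stable when $\mathrm{Re}\,y_1>0$. Indeed, $p(A)=\det(1+y_1\phi A)$, and the eigenvalues of $\phi A$ have positive real parts.

We factorize $e^{-H}$ by the Trotter formula with time step $\tau$. A kinetic factor replaces $A$ by $e^{-\tau k^2}Ae^{-\tau k^2}$, so it preserves stability. The interaction at site $r$ acts as
\begin{equation}\label{step}
W\to W+q\,n_rWn_r,\qquad q=e^{\tau U}-1>0 .
\end{equation}
To treat this step, apply first $W\to W+u\,a_rWa_r^\dagger$ and then $W\to W+v\,a_r^\dagger Wa_r$. Let $Q(u,v)$ be the trace of the result against $\Gamma(A)$, and let $\pi_r=|r\rangle\langle r|$. Equations (\ref{id1}) and (\ref{id2}), together with the rank one inversion formula, give
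\begin{equation}
Q(u,v)=(1+vA_{rr})\,p\big((A^{-1}+v\pi_r)^{-1}+u\pi_r\big).
\end{equation}
The inverse of an accretive matrix is accretive, and $\mathrm{Re}\,A_{rr}>0$. Hence $Q(u,v)\neq0$ whenever $\mathrm{Re}\,u\ge0$ and $\mathrm{Re}\,v\ge0$.

Now write $Q(u,u)=Q_0+Q_1u+Q_2u^2$. Here $Q_0=p(A)\neq0$ and $Q_2=\Tr[n_rWn_r\Gamma(A)]$, so the step (\ref{step}) replaces $p(A)$ by $Q_0+qQ_2$. If this number vanished, the two roots of $Q(u,u)$ would have product $-q$. One of them would then have nonnegative real part, which is impossible. The interaction therefore preserves stability as well.

We evolve $\Gamma(y_1\phi)$ and evaluate the result at $A=y_1\phi$. By number conservation this gives the Trotter approximation to $\Xi(y_1^2)$, which consequently has zeros only on the negative real axis. Since $\Xi(0)=1$, Hurwitz's theorem gives the same conclusion as $\tau\to0$. Thus $\Xi(y)=\prod_j(1+\eta_jy)$ with $\eta_j>0$. As $f_1(y)=\ln(1+y)$, we obtain
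\begin{equation}\label{main}
F(y)=\frac1V\sum_j f_1(\eta_jy),\qquad 0<\eta_j\le\eta_* .
\end{equation}
This exact representation is the basis of the paper. We may take
\begin{equation}\label{eta}
\eta_*=\min(Vc_1,\,e^{U}).
\end{equation}

The first bound in Eq.~(\ref{eta}) follows from $\sum_j\eta_j=\Xi_1$. For the second, note that the step (\ref{step}) is the average of $\Gamma(D)W\Gamma(D)^\dagger$ over the two matrices $D=1\pm i\sqrt q\,\pi_r$. The Trotter approximation to $\Xi(y)$ is therefore an average of determinants $\det(1+y\phi X\phi X^\dagger)$ with $\|X\|\le e^{U/2}$. All of these are positive for $-e^{-U}<y\le0$.

Next we relate $F$ to the equation of state. Bounding $H-\mu N$ by its lowest eigenvalue gives
\begin{equation}\label{up}
F(e^{2\mu})\le P(0,\mu)+s,\qquad s=\frac1V\sum_k\phi_k^2 .
\end{equation}
The constant $s$ is bounded uniformly for $L\ge1$, and it equals $1/8\pi$ in the infinite continuum.

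The reverse inequality requires the overlap of $|\phi\rangle$ with a ground state. By spin reflection positivity~\cite{lieb} (see also Ref.~\cite{goto}, Proposition 2.2), $H-\mu N$ has a ground state with $N_\uparrow=N_\downarrow$, $W\ge0$ and $\Tr W^2=1$. Let $\gamma_k\in[0,1]$ be its momentum distribution per spin. From $W\ge W^2$ and Jensen's inequality,
\begin{equation}
\Tr[\Gamma(\phi)W]\ge\Tr[\Gamma(\phi)W^2]\ge e^{-J},
\end{equation}
where $J=\sum_k\gamma_k\ln(1+k^2)$. Keeping only this state in $\Xi$, we find
\begin{equation}\label{low}
F(e^{2\mu})\ge P(0,\mu)-2J/V .
\end{equation}

The kinetic energy diverges as $\ell\to0$, so it cannot be used to bound $J$. We use instead an argument of Goto (Ref.~\cite{goto}, Proposition 2.1), which we repeat because we need a different dispersion. Let $H_\epsilon$ be $H$ with $k^2$ replaced by an even function $\epsilon_k>0$, and put $G=\Gamma(1/\epsilon)$. The kinetic part of $H_\epsilon G$ is $2\sum_ra_r^\dagger Ga_r$. Applying Eq.~(\ref{id2}) to the interaction gives the matrix inequality
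\begin{equation}\label{goto}
H_\epsilon G\ge\Big(2-\frac gV\sum_k\frac1{\epsilon_k}\Big)\sum_ra_r^\dagger Ga_r .
\end{equation}
We take the trace against a positive semidefinite ground state of $H_\epsilon$. This shows that $H_\epsilon\ge0$ for $N_\uparrow=N_\downarrow$ whenever the bracket is nonnegative.

For a momentum $\kappa\le\pi/\ell$ we choose
\begin{equation}
\frac1{\epsilon_k}=
\begin{cases}
\kappa^{-2}, & k\le\kappa,\\[2pt]
k^{-2}\big[1+\tfrac14(\kappa/k)^{3/2}\big], & k>\kappa .
\end{cases}
\end{equation}
Extending the positive part of the integral to all momenta gives
\[
\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\Big(\frac1{\epsilon_k}-\frac1{k^2}\Big)\le\frac{\kappa}{2\pi^2}\Big(\frac13-1+\frac12\Big)=-\frac{\kappa}{12\pi^2}.
\]
The momentum cells tile the Brillouin zone exactly. In replacing the sum of $1/\epsilon_k$ by its integral, the cells meeting the sphere $k=\kappa$ contribute an error $O(1/L)$. The midpoint rule bounds the remaining error by $O(1/\kappa L^2)$. Both estimates are uniform in $\ell$. Hence there is an absolute constant $L_0\ge1$ such that $H_\epsilon\ge0$ for $\kappa L\ge L_0$.

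We now set $\kappa^2=10\mu$. The ground state satisfies $\langle H-\mu N\rangle\le0$ and $\langle H_\epsilon\rangle\ge0$, so that
\begin{equation}
\sum_k(k^2-\epsilon_k-\mu)\gamma_k\le0 .
\end{equation}
The coefficient of $\gamma_k$ is at least $-11\mu$ for $k\le\kappa$. For $k>\kappa$ we have $k^2-\epsilon_k\ge\kappa^2\sqrt{k/\kappa}/5$, so the coefficient is at least $\mu\sqrt{k/\kappa}$. If $N_\kappa=O(V\kappa^3)$ is the number of momenta with $k\le\kappa$, it follows that
\begin{equation}
\sum_{k>\kappa}\sqrt{k/\kappa}\;\gamma_k\le11N_\kappa .
\end{equation}
For $k>\kappa$ we also have $\ln(1+k^2)\le\ln(1+\kappa^2)+\frac32\sqrt{k/\kappa}$. Therefore $J\le N_\kappa[12\ln(1+\kappa^2)+17]$. Combining this with Eqs.~(\ref{up}) and (\ref{low}), we arrive at
\begin{equation}\label{weyl}
-s\le P(0,\mu)-F(e^{2\mu})\le C\mu^{3/2}\ln\mu .
\end{equation}
This holds for $\mu\ge2$, $L\ge L_0$ and $\ell\le\pi/\sqrt{10\mu}$, with a constant $C$ that is independent of $\mu$, $L$ and $\ell$. Since $P_F\propto\mu^{5/2}$, the sum (\ref{main}) reproduces the ground state equation of state at large fugacity with relative error $O(\ln\mu/\mu)$.

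The same argument bounds $c_1$. With $\kappa=1$ we have $H\ge H_\epsilon-N$. A single pair then has energy at least $-2$, and so $c_1\le e^2s$.

\section{III. Results and comparisons}

\emph{First}, we truncate the exact sum using finitely many cluster coefficients. By Eq.~(\ref{main}), the positive measure $\sigma=V^{-1}\sum_j\eta_j\delta_{\eta_j}$ has moments
\begin{equation}\label{mom}
\int\eta^{\,n-1}d\sigma=(-1)^{n+1}n\,c_n .
\end{equation}
In particular the $c_n$ alternate in sign, unlike the $b_n$. The first one follows from the two-body problem, whose radial functions at unitarity are $\cos kr$. In the infinite continuum,
\[
c_1=\frac1{2\pi^2}\int_0^\infty\frac{e^{-2k^2}\,dk}{(1+k^2)^2}\approx0.023 .
\]

We apply the classical theory of Stieltjes series~\cite{bgm}. The coefficients $c_1,\dots,c_{2M}$ fix the $M$ point Gauss rule for $\sigma$. This rule has nodes $\theta_i\in(0,\eta_*]$ and weights $\sigma_i>0$, and it is exact for polynomials of degree $2M-1$. We define
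\begin{equation}\label{FM}
F_M(y)=\sum_{i=1}^M\frac{\sigma_i}{\theta_i}f_1(\theta_iy).
\end{equation}
Equivalently, $F_M'$ is the $[M-1/M]$ Pad\'e approximant to $F'$. If $\sigma$ has fewer than $M$ atoms, we set $F_M=F$.

To bound the truncation error, fix $t>0$ and let $R$ be any real polynomial of degree at most $M$ with $R(-1/t)=1$. The rule is exact for the polynomial $(1-R^2)/(1+t\eta)$, and therefore
\begin{equation}
F'(t)-F_M'(t)=\int\frac{R(\eta)^2d\sigma}{1+t\eta}-\sum_i\frac{\sigma_iR(\theta_i)^2}{1+t\theta_i}.
\end{equation}
The last sum is nonnegative, and it vanishes when the zeros of $R$ are the nodes. The error is thus the minimum of the integral over $R$, so it is nonnegative and does not increase with $M$. We insert the Chebyshev polynomial
\[
R(\eta)=\frac{T_M(1-2\eta/\eta_*)}{T_M(1+2/t\eta_*)}
\]
and integrate over $0<t<y$. The result is
\begin{equation}\label{trunc}
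0\le F(y)-F_M(y)\le4c_1y\,e^{-4M\,\mathrm{arsinh}(1/\sqrt{y\eta_*})} .
\end{equation}

Equations (\ref{weyl}) and (\ref{trunc}) control the truncated equation of state at every order. In particular,
\begin{equation}
P(0,\mu)\ge F_M(e^{2\mu})-s,
\end{equation}
and this bound improves monotonically with $M$.

To obtain $\xi$, let $y=M^{1/4}$, so that $\mu=\frac18\ln M$. Take any volumes with $L_0^3\le V\le M^{3/2}$ and any lattice spacings with $\ell^2\ln M\to0$. Then $y\eta_*=O(M^{7/4})$, and the error in Eq.~(\ref{trunc}) decays faster than any power of $M$. Equation (\ref{weyl}) gives
\begin{equation}
\frac{P(0,\mu)}{P_F(\mu)}=\frac{F_M(M^{1/4})}{P_F(\mu)}+O\Big(\frac{\ln\ln M}{\ln M}\Big),
\end{equation}
uniformly in these choices of $V$ and $\ell$. With the definition (\ref{xi}), we find
\begin{equation}\label{bertsch}
\xi^{-3/2}=\lim_{M\to\infty}\frac{15\pi^2}{2}\Big(\frac{8}{\ln M}\Big)^{5/2}F_M(M^{1/4}).
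\end{equation}
Together with Eq.~(\ref{main}), this is our main result. The Bertsch parameter is a limit of finite sums of Fermi functions matched to cluster coefficients.

The clusters can be much smaller than the gas they describe. For $V=M^{3/2}$ the ground state holds of order $(M\ln M)^{3/2}$ pairs, while Eq.~(\ref{FM}) uses at most $2M$. At fixed $\ell$, the bound $\eta_*\le e^U$ even allows the volume to be infinite. The measures $\sigma$ then have a common compact support, and Eqs.~(\ref{weyl}) and (\ref{trunc}) pass to every limit point as $L\to\infty$. In that limit $F_M(y)$ converges to $F(y)$ for all $y>0$, including fugacities far outside the disc of convergence of Eq.~(\ref{cluster}).

\emph{Next}, we compare with the thermal series (\ref{ds}). Matching $M$ terms to the virial expansion requires
\[
\sum_{k<M}A_kn^k=(-1)^{n+1}n^{5/2}b_n,\qquad n=1,\dots,M .
\]
The $M$th finite difference of the left side vanishes, which gives the closed form
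\begin{equation}\label{newton}
A_0=\sum_{n=1}^M\binom Mn n^{5/2}b_n .
\end{equation}
We use $b_1=1$, $b_2=3\sqrt2/8$ and $b_3=-0.29095$~\cite{liu}, together with $b_4=-4^{-5/2}+0.062(2)$ and $b_5=5^{-5/2}+0.078(6)$~\cite{hou}. For $M=1,\dots,5$, Eq.~(\ref{newton}) gives
\[
A_0=1,\quad5,\quad7.46,\quad4.84,\quad-0.1(5).
\]
The fourth value is that of Ref.~\cite{desilva}, and the measured value is $\xi^{-3/2}\approx4.3$. The agreement at fourth order is lost at the next order.

Adding further terms cannot describe both phases. Write $z=e^x$. For $k\ge3$, Jonqui\`ere's formula reads
\begin{equation}
f_{5/2-k}(e^x)=-\Gamma(k-\tfrac32)\sum_{j\ \rm odd}(i\pi j-x)^{3/2-k},
\end{equation}
where $\Gamma$ now denotes the gamma function. At $x=0$ the sum has modulus at least $\sqrt2\,\pi^{3/2-k}$. If the series (\ref{ds}) converges at $z=1$, it follows that $|A_k|\Gamma(k-\frac32)=O(\pi^k)$.

Every real $x\ne0$ has a complex neighborhood in which $|i\pi j-x|\ge\pi(1+\delta)$ for all odd $j$ and some $\delta>0$. The series converges geometrically in that neighborhood, so its sum is analytic at every $x\neq0$. It therefore cannot equal, at all temperatures, a pressure that is singular at the observed transition $x\approx2.5$.

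The functions in Eq.~(\ref{ds}) are nevertheless complete. Let $\mathcal P(x)$ be any continuous equation of state for which $\mathcal P/f_{5/2}$ tends to $1$ as $x\to-\infty$ and to $\xi^{-3/2}$ as $x\to\infty$. Then for every $\delta>0$ there is a finite sum with
\begin{equation}\label{dense}
\Big|\mathcal P(x)-\sum_{k<M}A_k^{(M)}f_{5/2-k}(e^x)\Big|\le\delta f_{5/2}(e^x)
\end{equation}
for all real $x$.

To prove this, introduce the fractional integral
\[
I^ah(x)=\frac1{\Gamma(a)}\int_{-\infty}^x(x-t)^{a-1}h(t)\,dt ,
\]
which maps $f_\nu$ to $f_{\nu+a}$. With $u=z/(1+z)$, the function $f_{-k}=[u(1-u)\partial_u]^ku$ is $u$ times a polynomial of degree $k$. The finite sums in Eq.~(\ref{dense}) are therefore exactly the functions $I^{5/2}[u\,w(u)]$ with $w$ a polynomial. Since $I^{5/2}$ preserves inequalities, a uniform change $\delta$ in $w$ changes the sum by at most $\delta f_{5/2}$. By the Weierstrass theorem, we may then allow any continuous $w$ on $[0,1]$.

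This class contains every smooth function $\chi(x)$ of compact support. Indeed $\chi=I^{5/2}h$ with $h=I^{1/2}\chi'''$, and $h$ is continuous, vanishes for large negative $x$, and tends to zero as $x\to\infty$. Finally, the difference
\[
\mathcal P-\xi^{-3/2}f_{5/2}-(1-\xi^{-3/2})f_{3/2},
\]
divided by $f_{5/2}$, is continuous and vanishes at both ends of the real line. It is thus a uniform limit of functions $\chi/f_{5/2}$, which proves Eq.~(\ref{dense}).

\section{IV. Discussion and Summary}

The difference between the two expansions lies in their zeros. Zeros of the thermal partition function approach the positive fugacity axis at the superfluid transition. The paired boundary state breaks the phase symmetry explicitly, and all zeros of $\Xi$ stay on the negative axis, as they do for an ideal Fermi gas. The derivation of Eq.~(\ref{main}) does not use unitarity, and it holds for every $U>0$.

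The closest earlier result on zeros is the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi~\cite{rmzt}. It concerns the thermal partition function as a function of a pairing field, and Eq.~(\ref{main}) is a counterpart for the fugacity with paired boundary conditions. Our treatment of the step (\ref{step}) follows the contraction method of Heilmann, Lieb and Sokal~\cite{hl,ls}. Real zeros of averaged determinants are also central to the work of Marcus, Spielman and Srivastava~\cite{mss}. What we add to these tools is the Fermi function representation of the cluster series, its cutoff independent relation (\ref{weyl}) to the pressure, and the resulting formula for $\xi$.

The results have clear limits. We have not computed $c_n$ beyond $c_1$, and our error bound decreases only logarithmically with $M$. Equation (\ref{bertsch}) therefore does not yet improve the numerical value of $\xi$. It also takes the limits in $M$, $L$ and $\ell$ together. To take both $\ell\to0$ and $L\to\infty$ before $M\to\infty$, it would suffice that the limiting series (\ref{cluster}) exist and have a nonzero radius of convergence, which we have not proved. At nonzero temperature, Eq.~(\ref{dense}) establishes that accurate Fermi function sums exist, but it does not determine them from few-body data.

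In summary, we have shown that the cluster expansion of a paired state in the unitary Fermi gas is exactly a positive sum of Fermi functions. Its truncations bound the ground state pressure at every order and converge to the Bertsch parameter without fitting parameters. The thermal Fermi function series can approximate the pressure at all temperatures, including the superfluid phase, but its coefficients must then change with the order of the approximation.

\end{document}
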